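# Gaps in the cohomology of spaces and the nilpotent filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article answers a question of D. H. Jiang for the class of modules that he considered. The question is whether the mod 2 cohomology of a space can contain arbitrarily long gaps. The modules are the unstable modules whose injective hull is a finite sum of indecomposables. Examples are the finitely generated modules, the cohomology of the classifying space of a compact Lie group, and their tensor products and submodules.

We show that if such a module is the cohomology of a space, or of a bounded below spectrum, then:

- either it is finite,
- or its gaps have bounded length.

Jiang proved this when no two non-zero layers of the nilpotent filtration are at distance 1, 2, 4 or 8, a hypothesis that allows the use of Adams' theorem on the Hopf invariant. We remove this hypothesis. Only the prime 2 is treated.

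**AMS Classification** 55S10; 55P42, 55T15

**Keywords** Steenrod operations, unstable modules, gaps, realization, Tate construction

---

Adams' theorem on the Hopf invariant [1] suggests that a module over the Steenrod algebra $\mathcal A$ is rarely the cohomology of a space when its operations jump over long gaps. A *gap* is an interval of degrees in which the module vanishes, lying between two degrees in which it does not. Jiang [12] asked whether the gaps in the cohomology of a space can be arbitrarily long. A wedge of spheres shows that a finiteness hypothesis is needed. His is that the injective hull, in the category of unstable modules, is a finite sum of indecomposables. We call such a module *finitely cogenerated*.

The nilpotent filtration of a finitely cogenerated module is finite. Write its quotients as $\Sigma^sR_s$, with $R_s$ reduced. Jiang showed that the gaps of a realizable module of this kind are bounded provided that
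$$R_s\neq0\ \text{ and }\ R_{s'}\ne 0\quad\Longrightarrow\quad s'-s\notin\{1,2,4,8\}.$$
This is Condition 1 of [12]. It already fails for the tensor product of $H^*\mathbf RP^2$ with any non-zero reduced module. We prove:

**Theorem 0.1.** *Let $Y$ be a space or a bounded below spectrum. Suppose that $H^*Y$ is, up to suspension, a finitely cogenerated unstable module. Then either $H^*Y$ is finite, or its gaps have bounded length.*

The bound is in fact uniform. Put $P=\mathbf F_2[u_1,\dots,u_d]=H^*B(\mathbf Z/2)^d$, unreduced. An unstable module is *of type $(d,w)$* if it embeds in $P\otimes F$ for some unstable module $F$ that vanishes above degree $w$. By the classification of injectives [15], a finitely cogenerated module is of some type $(d,w)$, with $F$ finite. Theorem 0.1 is therefore a consequence of:

**Theorem 0.2.** *Given $d$, $w$ and $m>w$, there is an integer $G$ with the following property. If $Y$ is a bounded below spectrum, $H^*Y$ is of type $(d,w)$ and $H^mY\neq0$, then $H^*Y$ is non-zero in every interval of $G$ consecutive degrees above $m$.*

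For comparison, an infinite finitely generated unstable module is finitely cogenerated and has unbounded gaps. So 0.1 contains Kuhn's realization conjecture [13] at the prime 2, proved by Schwartz in [21]. The stronger results of [22], [7] and [9] concern modules in a finite stage of the Krull filtration. Such a module is non-zero only in a very thin set of degrees if it is finitely cogenerated. The modules excluded by 0.1 need not lie in any finite stage, and they may be non-zero in a set of degrees of density one.

The topological part of the proof is the following statement. Write $H=\mathbf F_2[u]$, and say that a graded vector space is *$(k,w)$-lacunary* if it vanishes outside the degrees $2^ki+s$ with $i\ge0$ and $0\le s\le w$.

**Theorem 0.3.** *Suppose that $2^{n+1}>w+3$ and $k\ge2n+3$. Let $W$ be a connective spectrum whose cohomology is unstable and $(k,w)$-lacunary. Let $N'\subset H^*W$ be a submodule, $F$ an unstable module and $g:N'\to H\otimes F$ an $\mathcal A$-linear map. If $x\in N'$ has degree at most $2^k+w$, then the coefficient of $u^{2^k}$ in $g(x)$ is zero.*

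For example, $M\otimes\mathbf F_2[u^{2^k}]$ is not realizable if $M\ne0$ is unstable and vanishes above degree $w$.

The method resembles that of Schwartz [22]. He applies Lannes' functor $T$ and passes to an auxiliary space, an iterated loop space. There a Steenrod operation is forced to produce a cup square, while the vanishing zones in the layers of the nilpotent filtration forbid it. Our argument differs in three ways.

- The vanishing zones are not given in advance. We locate them below a long gap, in a stunted piece of $Y$.
- The stunted piece has unstable cohomology only after a large desuspension, so it is no longer a space. We realize $T$ by the Tate construction.
- The auxiliary object is a Borel construction over $K(\mathbf Z/2,2)$. The relation that cannot hold is $Q_n\iota_k=\iota_{k-n-1}^{2^{n+1}}$.

Several ideas are borrowed. The space $K(\mathbf Z/2,2)$ was brought into Kuhn's conjectures by Gaudens and Schwartz [9]. The action of $B\mathbf Z/p$ on a mapping space was used for non-realization by Aguadé, Broto and Notbohm [3]. Looking at the last class before a gap whose degree is not highly divisible is Jiang's idea. Our calculation of the Tate construction follows the proofs of the Segal conjecture in [17] and [2]; see [6] for a recent extension of that conjecture to large spectra.

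Unlike Jiang's, our bound $G$ is not explicit, because the proof uses an ultraproduct. We say nothing about modules that are not of any type $(d,w)$. We neither use nor prove Kuhn's local realization conjecture [14, §1].

Section 1 describes a submodule of $P$ below a long gap. Section 2 contains what is needed about $T$, and Section 3 applies it to the Tate construction. Section 4 gives the argument with cup powers. The theorems are proved in Section 5. Section 6 proves a combinatorial proposition stated in Section 1.

**Homology and cohomology have coefficients in $\mathbf F_2$. No module is assumed to be finite dimensional in each degree.**

## 1 The submodules of $P$ and their gaps

Let $\mu=\prod u_r^{m_r}$ be a monomial. A *digit of level $a$* of $\mu$ is an index $r$ such that $2^a$ occurs in the binary expansion of $m_r$. Let $s_a$ be the number of digits of level $a$, and put
$$\rho_j(\mu)=\sum_{a<j}s_a2^a=\sum_r\,(m_r\bmod 2^j).$$
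Thus $\rho_j(\mu)\equiv|\mu| \pmod{2^j}$. The same notation applies to monomials in other variables.

**Definition 1.1.** The *$h$-profile* of $\mu$ is $(s_0,\dots,s_{h-1})$. One profile *dominates* another if its $\rho_j$ is at least as large for all $j\le h$. A *leading $h$-profile* of $y\in P$ is one that is maximal among the profiles of the monomials of $y$.

This is the order on carry patterns used by Doty [8].

Fix a profile, and let $\Delta$ be a set with $s_a$ elements of level $a$ for each $a<h$. We call these elements digits too. A *placement* is a function $\beta:\Delta\to\mathbf N$ such that $\beta(\delta)$ is at least the level $a(\delta)$ of $\delta$. Its *weight* is $|\beta|=\sum 2^{\beta(\delta)}$.

Let $\Bbbk$ be the fraction field of $P$, and $\Bbbk_h$ its subfield of $2^h$-th powers. Put $v_b=(u_1^{2^b},\dots,u_d^{2^b})\in\Bbbk^d$. Any $d$ of the vectors $v_b$ form a basis, because the monomials in the expansion of their determinant are distinct.

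**Lemma 1.2.** *Let $y\in P$ be homogeneous and non-zero, and fix a leading $h$-profile of $y$. There is a non-zero multilinear form $\Theta$ on $(\Bbbk^d)^\Delta$, with coefficients in $\Bbbk_h$ and alternating in the digits of each level, with the following property. If $\Theta\big((v_{\beta(\delta)})_\delta\big)\neq0$, then $\mathcal Ay$ is non-zero in degree $|y|-\rho_h+|\beta|$.*

**Proof.** Write $y=\sum\mu\, z_\mu^{2^h}$, where the exponents of the monomials $\mu$ are less than $2^h$. Let $S_a(\mu)$ be the set of digits of level $a$ of $\mu$. Put
$$\Theta=\sum_\mu z_\mu^{2^h}\prod_{a<h}{\det}_{S_a(\mu)} .$$
The sum is over the $\mu$ with the given profile, and $\det_{S_a(\mu)}$ is the minor, on the coordinates in $S_a(\mu)$, of the vectors indexed by the digits of level $a$. These products of minors are linearly independent, so $\Theta\ne0$.

Substitute $X_r=\sum_{j\ge0}x_ju_r^{2^j}$ for $u_r$ in $y$. By Milnor's formula the coefficient of $x_0^{r_0}x_1^{r_1}\cdots$ is $\mathrm{Sq}(r_1,r_2,\dots)y$, which has degree $\sum r_j2^j$. Suppose that $\Theta(v_\beta)\ne0$. Then $\beta$ is injective on each level, so the monomial
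$$\xi=x_0^{|y|-\rho_h}\prod_{\delta}x_{\beta(\delta)-a(\delta)}^{2^{a(\delta)}}$$
has the given profile. It suffices to show that its coefficient is $\Theta(v_\beta)$.

For $j\le h$, the term $\mu(X)z_\mu(X)^{2^h}$ is a form of degree $\rho_j(\mu)$ in the $x_i$ multiplied by a $2^j$-th power. So it can involve $\xi$ only if $\rho_j(\mu)\ge\rho_j(\xi)$ for all $j\le h$. By maximality $\mu$ then has the given profile.

For such a $\mu$, write $\mu(X)=\prod_a\big(\prod_{r\in S_a(\mu)}X_r\big)^{2^a}$ and consider the exponents of $\xi$ modulo $2,4,\dots,2^h$ in turn. The factor of index $a$ must contribute the product of the $x_{\beta(\delta)-a}^{2^a}$ over the digits of level $a$. The coefficient of this product is the minor $\det_{S_a(\mu)}$. Finally $z_\mu(X)^{2^h}$ must contribute a power of $x_0$, and its coefficient is $z_\mu^{2^h}$. $\square$

Call a placement of some of the digits *admissible* if, after substituting the corresponding vectors, $\Theta$ remains non-zero as a form in the other digits. Three rules follow at once.

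- If $d$ distinct values, all at least $a(\delta)$, are proposed for an unplaced digit $\delta$, then one of them extends a given admissible placement admissibly.
- An admissible placement remains admissible when digits are withdrawn.
- An admissible placement is injective on each level.

The next lemma is a precise form of an observation of Jiang [12, Corollaire 3]. Put $c=d(k+1)2^d$.

**Lemma 1.3.** *Let $h>k\ge1$, and let $y\in P$ be non-zero of degree $\ell$ not divisible by $2^k$. Suppose that every degree in $(\ell,\ell+c2^h]$ in which $\mathcal Ay$ is non-zero is divisible by $2^k$. Then*
$$y=\sum_r u_r^{2^{k-1}}z_r^{2^h}\qquad\text{for some } z_r\in P.$$

**Proof.** Suppose that some monomial of $y$ has two digits of level less than $h$. Let $h'\in[k,h]$ be least such that some monomial has two digits of level less than $h'$. Then every monomial has at most $d(k+1)$ digits of level less than $h'$.

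Choose a leading $h'$-profile dominating one that has at least two digits. It also has at least two digits. Indeed, a profile with one digit has the least possible values $\rho_j=\ell\bmod2^j$, so it dominates only itself. Since $2^k\nmid\ell$, the chosen profile has a digit $\delta_0$ of some level $a_0<k$.

Place the other digits admissibly in $[h',h'+d)$. What is left of $\Theta$ is a non-zero linear form with coefficients in $\Bbbk_{h'}$. The coordinates of $v_{a_0}$ are linearly independent over $\Bbbk_{h'}$, so $\delta_0$ can be placed at $a_0$. By 1.2, $\mathcal Ay$ is non-zero in a degree that lies in $(\ell,\ell+c2^h]$ and is congruent to $2^{a_0}$ modulo $2^{h'}$. This is a contradiction.

So each monomial has exactly one digit of level less than $h$, and $y=\sum u_r^{2^a}z_r^{2^h}$ for some $a<k$. The element $\mathrm{Sq}^{2^a}y=\sum u_r^{2^{a+1}}z_r^{2^h}$ is non-zero, so its degree is divisible by $2^k$. Hence $a=k-1$. $\square$

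At the other extreme, an element with many digits generates a submodule without long gaps. The proof of this is given in Section 6.

**Proposition 1.4.** *Given positive integers $d$, $J$ and $c'$, there is an integer $E$ with the following property. Let $h\ge E$, and let $y\in P$ be homogeneous. Suppose that some monomial of $y$ satisfies $\rho_j\ge2^j$ for all $j\in[J,h]$. Then for every integer $t$ with $2^{h+d}\le t\le c'2^h$, the module $\mathcal Ay$ is non-zero in some degree of $(|y|+t-2^E,\ |y|+t]$.*

Together these two statements produce the vanishing zones.

**Proposition 1.5.** *Given $d$ and $J>k\geq 1$, there is an integer $G_J$ with the following property. Let $C\subset P$ be a submodule that vanishes in the degrees $(a,a+G_J]$ and is non-zero in some degree $\le a$ not divisible by $2^k$. Then there is a multiple $b$ of $2^J$ such that:*

1. *$C^{b+e}=0$ if $2^{k-1}<e<2^J$ and $2^k\nmid e$;*
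2. *if $2^{k-1}<e<2^J$, every monomial of every element of $C^{b+e}$ has the form $\mu\nu^{2^J}$ with $|\mu|=e$;*
3. *$C^{b+2^k}$ contains a non-zero element $\sum_ru_r^{2^k}z_r^{2^J}$.*

**Proof.** Let $E$ be given by 1.4 for $c'=4c$. Let $\ell\le a$ be the largest degree not divisible by $2^k$ with $C^\ell\ne0$. Put $t_0=a+G_J-\ell\ge G_J$, and define $h$ by $2c2^h\le t_0<4c2^h$. We take $G_J\ge2^E$, and large enough to force $h\ge\max(J,E)$.

Lemma 1.3 applies to a non-zero $y\in C^\ell$. It gives $\ell=b+2^{k-1}$ with $2^h\mid b$. The element $\mathrm{Sq}^{2^{k-1}}y$ gives (3), and the choice of $\ell$ gives (1).

Suppose that (2) fails for a monomial of $y'\in C^{b+e}$. This monomial has $\rho_J>e$. For $J\le j\le h$ we have $\rho_j\ge\rho_J>e$ and $\rho_j\equiv e\pmod{2^j}$, so $\rho_j\ge2^j$. The integer $t=a+G_J-|y'|$ lies in $[t_0-2^J,t_0]$, hence in $[2^{h+d},4c2^h]$. By 1.4, $\mathcal Ay'$ is non-zero in some degree of $(a,a+G_J]$, a contradiction. $\square$

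## 2 The functor $T$ and the Singer construction

We use the following properties of Lannes' functor [20]. It is left adjoint to $H\otimes-$ on unstable modules. It is exact, and it commutes with direct sums, tensor products, suspension and the doubling functor $\Phi$. It is the identity on finite modules. Write the unit of the adjunction as
$$\eta:N\to H\otimes TN,\qquad \eta(x)=\sum_iu^i\otimes\sigma_i(x).$$
For $N=P$, the module $TP$ consists of the functions from $V=\mathbf F_2^d$ to $P$, and $\eta(f)(a)=f(u_1+a_1u,\dots,u_d+a_du)$.

**Lemma 2.1.** *Let $w<2^{k-1}$. If the unstable module $N$ is $(k,w)$-lacunary, so is $TN$.*

**Proof.** Filter $N$ by the residue of the degree modulo $2^k$. The operations $\mathrm{Sq}^{2^a}$ with $a\ge k$ preserve this residue. Those with $a<k$ increase it, because $w+2^{k-1}<2^k$. So this is a finite filtration by submodules.

Each quotient is concentrated in one residue $s\le w$, so it has the form $\Sigma^s\Phi^kM$. The module $M$ is unstable because $s<2^k$. The result follows from the properties of $T$. $\square$

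Put $\hat H=\mathbf F_2[u,u^{-1}]$. The coefficient of $u^{-1}$ is an $\mathcal A$-linear map $\Sigma\hat H\to\mathbf F_2$. Combining it with $\eta$ gives a natural $\mathcal A$-linear map
$$\varepsilon_N:\Sigma\hat H\otimes N\to TN,\qquad u^{-i-1}\otimes x\mapsto\sigma_i(x),$$
where $\sigma_i=0$ for $i<0$. Write $\mathrm{Tor}_{s,t}(M)$ for $\mathrm{Tor}^{\mathcal A}_{s,t}(\mathbf F_2,M)$. We quote two results.

- **(S)** [2, Theorem 1.3]. For $M$ unstable, let $R_+M\subset\Sigma\hat H\otimes M$ be the $\hat H$-span of the elements $\sum_iu^{-i}\otimes \mathrm{Sq}^ix$. This is the Singer construction. The coefficient of $u^{-1}$ defines a map $R_+M\to M$ that induces an isomorphism on $\mathrm{Tor}$.
- **(LZ)** [16]. If $N$ is unstable, then $\mathrm{Ext}^s_{\mathcal A}(N,\Sigma^tH)=0$ for $t<s$. Indeed this group is $\mathrm{Hom}(D_s\Sigma^{-t}N,H)$, where $D_s$ is the $s$-th derived functor of destabilization, and $D_s\Sigma^{-t}N$ is a suspension when $t<s$.

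**Proposition 2.2.** *For every unstable module $N$, the map $\varepsilon_N$ induces an isomorphism on $\mathrm{Tor}$.*

**Proof.** First let $N=P$; this case goes back to [2]. The group $V$ acts $\mathcal A$-linearly on $L=\Sigma\hat H\otimes P$ by the substitutions $u_r\mapsto u_r+a_ru$, and $\varepsilon_P$ is equivariant.

The ring $\hat H[u_r]$ is free over $\hat H[u_r^2+uu_r]$ on the basis $u_r,\ u_r+u$. Hence $L$ is a free $\mathbf F_2[V]$-module, and
$$L^V=\Sigma\hat H[u_1^2+uu_1,\dots,u_d^2+uu_d]=R_+P.$$
The module $TP$ is also free, with invariants $P$, and on invariants $\varepsilon_P$ is the map of (S). Filter both sides by the powers of the augmentation ideal $I$ of $\mathbf F_2[V]$. For a free module $M$ the quotients are naturally $(I^s/I^{s+1})\otimes M^V$. So $\varepsilon_P$ is an isomorphism on $\mathrm{Tor}$.

Both sides of $\varepsilon_N$ are exact in $N$, and commute with sums and suspension. The result therefore holds for direct sums of modules $H^*B(\mathbf Z/2)^d\otimes F$ with $F$ finite. Every unstable module embeds in such a sum [15].

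Let $C_{s,t}(N)$ be the $\mathrm{Tor}$ groups of the mapping cone of $\varepsilon_N$. Embed $N$ in a sum as above, with quotient $N_1$. Then $C_{s,t}(N)\cong C_{s+1,t}(N_1)$. By iteration, it suffices to show that $C_{s,t}(N)=0$ for all unstable $N$ when $s>t+1$.

For $t<s$ the groups $\mathrm{Tor}_{s,t}(TN)$ and $\mathrm{Tor}_{s,t}(\Sigma H\otimes N)$ vanish by connectivity. The quotient $\Sigma\hat H/\Sigma H$ is the dual module $DH$. The group $\mathrm{Tor}_{s,t}(DH\otimes N)$ has dual $\mathrm{Ext}^s_{\mathcal A}(N,\Sigma^tH)$, so it vanishes for $t<s$ by (LZ). This gives the required vanishing. $\square$

## 3 Application to the Tate construction

Put $B=B\mathbf Z/2$ and $K=K(\mathbf Z/2,2)$, and let $\mathbf H$ be the mod 2 Eilenberg–MacLane spectrum. A local system of spectra on $K$ is the same thing as a spectrum $Z$ with an action of the group $B=\Omega K$. Let $\gamma_k\in H_{2^k}B$ be the non-zero class. It acts on $H_*Z$.

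Let $W$ be a spectrum with trivial action of $\mathbf Z/2$. The group $B$ acts on itself by translation, and so it acts naturally on the Tate construction $W^{t\mathbf Z/2}$. More precisely, let $q:*\to K$ be the base point, whose fibre is $B$. The cofibre of the norm map $q_!W\to q_*W$ is a local system on $K$ with fibre $W^{t\mathbf Z/2}$ [18, §I.1]. We also use the natural equivalence [10, Theorem 16.1]
$$W^{t\mathbf Z/2}\simeq\operatorname*{holim}_m\ \Sigma W\wedge \mathbf RP_{-m}^\infty .$$

**Proposition 3.1.** *Let $W$ be a connective spectrum whose identity map is killed by a power of 2. Suppose that $N=H^*W$ is unstable. There is a spectrum $Z$ with an action of $B$ such that:*

1. *$H_jZ$ is the dual of $(TN)^j$ for all $j$;*
2. *if $x\in N^{s+2^k}$ and $\sigma_{2^k}(x)\ne0$, then $\gamma_k:H_sZ\to H_{s+2^k}Z$ is non-zero.*

**Proof.** Let $W'$ be the double Brown–Comenetz dual of $W$. It is connective, and its identity is killed by a power of 2. For a finite spectrum $X$, the group $\pi_j(W'\wedge X)$ is the double character dual of $\pi_j(W\wedge X)$. Taking skeleta of $\mathbf H$ for $X$, we find that $H_*W'$ is the dual of $N$, compatibly with the Steenrod operations. In particular $N\subset H^*W'$. Put $Z=(W')^{t\mathbf Z/2}$.

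(1) Let $X$ be a finite spectrum. Each $\Sigma W'\wedge\mathbf RP^\infty_{-m}\wedge X$ is bounded below and 2-complete, so its canonical Adams tower has trivial limit [5]. Take the limit of these towers over $m$. This is a tower for $Z\wedge X$, again with trivial limit.

The transition maps are onto on the homotopy of the layers. So the $E_1$-term of the limit tower is the dual of the bar complex of $\Sigma\hat H\otimes N\otimes H^*X$. By 2.2, and by filtering the finite module $H^*X$, we obtain a conditionally convergent spectral sequence
$$E_2^{s,t}=\mathrm{Tor}_{s,t}(TN\otimes H^*X)^*\ \Longrightarrow\ \pi_{t-s}(Z\wedge X).$$
Suppose that $E_2^{s,t}=0$ for $s>0$ and $|t-s-j|\le1$. Then $\pi_j(Z\wedge X)=E_2^{0,j}$ by [4, §7]. With $X=S^0$ this shows that $Z$ is bounded below.

Now fix $j$ and let $X$ be a large skeleton of $\mathbf H$, so that $\pi_j(Z\wedge X)=H_jZ$. In a large range of degrees $TN\otimes H^*X$ agrees with the free module $TN\otimes\mathcal A$. So the vanishing condition holds and $E_2^{0,j}$ is the dual of $(TN)^j$. This proves (1).

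The isomorphism is an edge homomorphism, and so it has the following description. For $x\in N$, let $\zeta_i(x)\in H^*Z$ be the pullback of the class $x\otimes u^{-i-1}$ of $\Sigma W'\wedge\mathbf RP^\infty_{-m}$, for $m$ large. Then
$$\langle e,\zeta_i(x)\rangle=\langle e,\sigma_i(x)\rangle\qquad\text{for all } e\in H_*Z.$$

(2) The class $x$ induces a $B$-equivariant map $Z\to\Sigma^{|x|}\mathbf H^{t\mathbf Z/2}$. Its $\mathbf H$-linear extension gives a map of $H_*B$-modules
$$x_*:H_*Z\to\pi_*\Sigma^{|x|}\mathbf H^{t\mathbf Z/2}=\Sigma^{|x|}\hat H .$$
The coefficient of $u^i$ in $x_*e$ is $\langle e,\zeta_i(x)\rangle$.

Choose $e\in H_sZ$ with $\langle e,\sigma_{2^k}(x)\rangle\ne0$. Then $x_*e=u^{2^k}$. This class comes from $\pi_*\mathbf H^{h\mathbf Z/2}=H^*B$, where the action is by translation and $\gamma_ku^{2^k}=1$. Hence $x_*(\gamma_ke)=1$, and $\gamma_ke\neq0$. $\square$

## 4 Construction of classes in the twisted cohomology of $K(\mathbf Z/2,2)$

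Recall that $H^*K=\mathbf F_2[\iota_0,\iota_1,\dots]$, where $\iota_0$ is the fundamental class and $\iota_{i+1}=\mathrm{Sq}^{2^i}\iota_i$. The class $\iota_i$ has degree $2^i+1$ and restricts to $\Sigma u^{2^i}$ on $\Sigma B$.

The submodule $\mathcal A\iota_0$ injects into $H^*(B\times B)=\mathbf F_2[x,y]$ by $\iota_0\mapsto xy$, and then $\iota_i\mapsto x^{2^i}y+xy^{2^i}$ for $i\ge1$. It follows that the Milnor derivation $Q_n$, of degree $2^{n+1}-1$, acts by
$$Q_n\iota_i=\begin{cases}\iota_{i-n-1}^{2^{n+1}}& i>n+1,\\ 0&i=n+1,\\ \iota_{n+1-i}^{2^i}&i<n+1.\end{cases}\tag{4.a}$$

**Proposition 4.1.** *Suppose that $2^{n+1}>w+1$ and $k\ge2n+3$. Let $Z$ be a spectrum with an action of $B$, and suppose that $H^*Z$ is $(k,w)$-lacunary. Then $\gamma_k:H_sZ\to H_{s+2^k}Z$ is zero for $0\le s\le w$.*

For $w=0$ this applies when $k\ge3$. The action of $B$ on $BS^3$ shows that it fails for $k=2$.

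The proof occupies the rest of this section. Let $\mathcal H$ be the local system of $\mathbf H$-modules on $K$ with fibre $F(Z,\mathbf H)$. Consider its Postnikov pieces
$$\mathcal H_0=\tau_{\ge-w}\mathcal H,\qquad\mathcal H'=\tau_{\ge-2^k-w}\mathcal H,\qquad\mathcal H_1=\mathcal H'/\mathcal H_0 .$$
The homotopy of the fibre of $\mathcal H_0$ is the part $M_0$ of $H^*Z$ in degrees $[0,w]$. That of $\mathcal H_1$ is the part $M_1$ in degrees $[2^k,2^k+w]$. For $\epsilon=0,1$, let $L_\epsilon^j$ be $\pi_{-j}$ of the spectrum of sections of $\mathcal H_\epsilon$ over $K$. These are $H^*K$-modules, and there is an $H^*K$-linear connecting map $\partial:L_1\to L_0$ of degree 1.

Put $q=2^k-w-2$. A Steenrod operation of degree $i\le q$ defines a map $\mathcal H\to\Sigma^i\mathcal H$. The object $\Sigma^i(\mathcal H/\mathcal H_0)$ has homotopy only in degrees at most $-w-2$. So any map from a $(-w)$-connective local system to $\Sigma^i\mathcal H$ lifts to $\Sigma^i\mathcal H_0$, uniquely up to contractible choice. The same holds for $\mathcal H'$, with $-2^k-w$ in place of $-w$.

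Apply this to the operations themselves, and to the maps out of $\mathbf H\wedge\mathcal H_0$ and $\mathbf H\wedge\mathcal H'$ that express the Cartan formula. We find that the operations of degree at most $q$ act on $\mathcal H_0$ and $\mathcal H_1$, commute with $\partial$, and satisfy the Cartan formula. Likewise $Q_n$ acts as a derivation. Note that $q\ge2w$ and $q\geq 2^{n+1}-1$.

**Lemma 4.2.** *For $\epsilon=0,1$, a homogeneous basis of $M_\epsilon$ lifts to a basis of $L_\epsilon$ as an $H^*K$-module.*

**Proof.** The bar filtration of $K$ gives a spectral sequence [19] converging to $L_\epsilon$. Its term $E_1$ is the cobar complex $\bar H^{\otimes r}\otimes M_\epsilon$, where $\bar H$ is the augmentation ideal of $H$. It is a module over the spectral sequence for $H^*K$, and its differentials commute with the operations of degree at most $q$.

The spectral sequence for $H^*K$ collapses at $E_2$. Its term of filtration $r$ is $\Sigma^rS^r(F(1))$, where $F(1)=\mathcal Au$ and $S^r$ is the symmetric power.

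Let $U$ be $\bar H$, or $S^r(F(1))$ with $r\ge1$. Then $U$ vanishes in degree 0, and $\mathrm{Sq}_0:y\mapsto \mathrm{Sq}^{|y|}y$ is injective on $U$. We claim that a linear map $f:M_\epsilon\to U\otimes M_\epsilon$, homogeneous of degree at most 0 and commuting with the operations of degree at most $q$, is zero.

Suppose that $f(z)\ne0$ for a homogeneous $z$. Consider the component of $f(z)$ in $U^e\otimes M_\epsilon^j$ with $j$ least. Then $1\le e\le w$. Let $a$ be least with $(2^a-1)e>w$, and put
$$\theta=\mathrm{Sq}^{2^{a-1}e}\cdots \mathrm{Sq}^{2e}\mathrm{Sq}^e .$$
Each factor has degree at most $w+e\le q$. The component of $\theta f(z)$ in $U\otimes M^j_\epsilon$ is obtained by applying $\mathrm{Sq}_0^a$ to the first factor, so it is non-zero. But $\theta z=0$, because $\theta$ has degree greater than $w$. This proves the claim.

By the claim $d_1$ vanishes on $M_\epsilon$. So $M_\epsilon$ is a trivial comodule, and $E_2=\bigoplus_r\Sigma^rS^r(F(1))\otimes M_\epsilon$. Suppose inductively that $E_r=E_2$. Then $d_r$ restricts to a map $M_\epsilon\to S^r(F(1))\otimes M_\epsilon$ of degree $1-r$, which is zero by the claim. By the module structure $d_r=0$. The spectral sequence therefore collapses. The filtration is finite in each degree, and the lemma follows. $\square$

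**End of the proof of 4.1.** Suppose that $\gamma_k$ is non-zero on $H_sZ$. Then there is a homogeneous $z'\in M_1$ whose reduced coaction has a non-zero component in $u^{2^k}\otimes M_0$. Lift $z'$ to $\tilde z'\in L_1$. Using 4.2, write
$$\partial\tilde z'=\sum_i\theta_i\tilde z_i,\qquad\theta_i\in H^*K,$$
where the $\tilde z_i$ lift a basis of $M_0$.

Over $\Sigma B\subset K$, the spectrum of sections of a local system is the fibre of its reduced coaction. So the restriction of $\partial\tilde z'$ to $\Sigma B$ is the reduced coaction of $z'$. It follows that the monomial $\iota_k$ occurs in one of the $\theta_i$, say in $\theta_1$. This class has degree $2^k+1$.

Put $j=k-n-1\ge n+2$. Let $I\subset H^*K$ be the ideal generated by all the $\iota_i$ with $i\ne j$. By (4.a), $Q_n\iota_i\in I$ for $i\ne k$, and $Q_n\iota_k=\iota_j^{2^{n+1}}$. Hence
$$Q_n\theta_1\equiv\iota_j^{2^{n+1}}\not\equiv0\pmod I .$$

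On the other hand, expand $Q_n\tilde z_i$ and $Q_n\tilde z'$ in the bases of $L_0$ and $L_1$. The coefficients have degrees between $2^{n+1}-1-w\ge1$ and $2^{n+1}-1+w<2^j$. They therefore lie in $I$. Thus
$$\sum_i(Q_n\theta_i)\tilde z_i=\partial Q_n\tilde z'+\sum_i\theta_iQ_n\tilde z_i\ \in\ IL_0 .$$
Since the $\tilde z_i$ form a basis, $Q_n\theta_1\in I$. This is a contradiction. $\square$

## 5 End of the proof of 0.3, proof of Theorems 0.1 and 0.2

**Proof of 0.3.** Put $N=H^*W$. The adjoint $TN'\to F$ of $g$ sends $\sigma_{2^k}(x)$ to the coefficient of $u^{2^k}$ in $g(x)$. As $TN'\subset TN$, it suffices to show that $\sigma_{2^k}(x)=0$ in $TN$.

Suppose not. Replace $W$ by $W\wedge\mathbf RP^2$, and $x$ by its product with the class of degree 1. The identity of $W$ is now killed by 4, and $N$ is unstable and $(k,w+2)$-lacunary. We still have $\sigma_{2^k}(x)\ne0$, and $|x|=s+2^k$ with $0\le s\le w+1$.

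Let $Z$ be given by 3.1. By 2.1 and 3.1(1), $H^*Z$ is $(k,w+2)$-lacunary. By 3.1(2), $\gamma_k$ is non-zero on $H_sZ$. This contradicts 4.1, applied with $w+2$ in place of $w$. $\square$

To apply Section 1 to a submodule $N\subset P\otimes F$, we pass to its coordinates.

**Lemma 5.1.** *Let $C\subset P$ be spanned by the elements $(1\otimes\varphi)(x)$, where $x\in N$ and $\varphi$ is a homogeneous linear form on $F$. Then $C$ is a submodule, and $N\subset C\otimes F$.*

**Proof.** The inclusion is clear. If $\chi$ is the conjugation of $\mathcal A$, the Cartan formula gives
$$\mathrm{Sq}^i\big((1\otimes\varphi)(x)\big)=\sum_a\big(1\otimes\varphi\circ\chi(\mathrm{Sq}^a)\big)(\mathrm{Sq}^{i-a}x).\qquad\square$$

**Proof of 0.2.** Choose $n$ and $k$ as in 0.3, with also $2^k>m$. Suppose that no $G$ has the stated property. For each $J>k$ we shall construct a connective spectrum $W_J$ that contradicts 0.3 in degrees less than $2^J$.

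Let $G_J$ be given by 1.5. By assumption there is a bounded below spectrum $Y$ whose cohomology $N\subset P\otimes F_J$ is of type $(d,w)$, is non-zero in degree $m$, and vanishes in the degrees $(a,a+G_J+w]$ for some $a\ge m$.

The module $C$ of 5.1 then vanishes in the degrees $(a,a+G_J]$. It is non-zero in some degree of $[m-w,m]$, and such a degree lies strictly between $0$ and $2^k$. Let $b$ be given by 1.5. We have
$$N^{b+e}\subset\bigoplus_{0\le i\le w}C^{b+e-i}\otimes F_J^i .$$
So for $2^{k-1}+w<e<2^J$, the group $N^{b+e}$ vanishes unless $e\bmod2^k$ lies in $[0,w]$. In particular $N^{b+2^k-1}=0$.

Let $Y'\to Y$ be a homology section in degree $b+2^k-2$. That is, the map is an isomorphism on integral homology up to this degree, and $Y'$ has no integral homology above it. Put $W_J=\Sigma^{-b}(Y/Y')$. This spectrum is connective. Since $N^{b+2^k-1}=0$, its cohomology is the shifted submodule of $N$ given by $H^eW_J=N^{b+e}$ for $e\ge2^k$, and $H^eW_J=0$ for $e<2^k$. It has three properties.

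(a) *In degrees less than $2^J$, $H^*W_J$ is $(k,w)$-lacunary.* This was shown above.

(b) *In degrees less than $2^J$, $H^*W_J$ is unstable.* Let $U$ be the vector space, placed in degree 0, with basis the monomials $\nu$ of degree $b/2^J$. For $i<2^J$ we have $\mathrm{Sq}^i(\mu\nu^{2^J})=\mathrm{Sq}^i(\mu)\,\nu^{2^J}$. So by 1.5(2), the rule $\mu\nu^{2^J}\mapsto\nu\otimes\mu$ embeds $H^*W_J$ in the unstable module $U\otimes P\otimes F_J$ in these degrees, compatibly with the Steenrod operations.

(c) *There is a map $g_J:H^*W_J\to H\otimes F_J$, defined and $\mathcal A$-linear in degrees less than $2^J$, and there is a class $x_J$ of degree at most $2^k+w$ such that the coefficient of $u^{2^k}$ in $g_J(x_J)$ is non-zero.* Indeed, by 1.5(3), a monomial $u_r^{2^k}\nu^{2^J}$ occurs in a coordinate of some homogeneous $x_J\in N$. In the embedding of (b), take the coefficient of this $\nu$, put $u_r=u$, and put the other variables equal to zero.

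Now choose a non-principal ultrafilter $\mathcal F$ on the integers $J>k$, and put
$$W=\operatorname*{colim}_{S\in\mathcal F}\ \prod_{J\in S}W_J .$$
This spectrum is connective. For a finite spectrum $X$, the group $\pi_j(W\wedge X)$ is the ultraproduct of the groups $\pi_j(W_J\wedge X)$. Since the $W_J$ are all connective, we may compute homology in a given degree with a fixed skeleton of $\mathbf H$. So $H_*W$ is the degreewise ultraproduct of the $H_*W_J$, compatibly with the Steenrod operations.

Being lacunary and being unstable are expressed by the vanishing of certain homology groups and of certain operations between them. By (a) and (b), each of these conditions holds for all large $J$. Hence $H^*W$ is unstable and $(k,w)$-lacunary.

The degreewise ultraproduct $N'$ of the $H^*W_J$ is a submodule of $H^*W$, by taking the limit of the pairings along $\mathcal F$. The degreewise ultraproduct $F$ of the $F_J$ is unstable, and the $g_J$ define an $\mathcal A$-linear map $g:N'\to H\otimes F$. The degree of $x_J$ is constant on a set belonging to $\mathcal F$. So the $x_J$ define a class $x\in N'$ of degree at most $2^k+w$. By (c), the coefficient of $u^{2^k}$ in $g(x)$ is non-zero. This contradicts 0.3. $\square$

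**Proof of 0.1.** Replace a space by its suspension spectrum, and shift so that $H^*Y$ is of type $(d,w)$ with $F$ finite. Then $H^*Y$ is finite dimensional in each degree. If it is not finite, it is non-zero in some degree $m>w$, and 0.2 applies. $\square$

## 6 Proof of 1.4

Choose a leading $h$-profile of $y$ dominating that of the given monomial. It satisfies $\rho_j\ge2^j$ for $J\le j\le h$. Put
$$r=t+\rho_h,\qquad M=c'+3d,\qquad j_1=J+d+2^dM,\qquad E=j_1+d+1 .$$
Then $2^{h+d}\le r\le(c'+d)2^h$. By 1.2, it suffices to find an admissible placement $\beta$ of all the digits with $r-2^E<|\beta|\le r$.

We first count the digits available.

**Lemma 6.1.** *For $J\le j\le j'\le h$, at least $j'-j-d$ digits have their level in $[j,j')$.*

**Proof.** Put $\kappa_a=\lfloor\rho_a/2^a\rfloor$, so that $1\le\kappa_a\le d$ for $J\le a\le h$. From $\rho_{a+1}=\rho_a+s_a2^a$ we get $s_a\ge2\kappa_{a+1}-\kappa_a$. Summing over $j\le a<j'$ gives
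$$\sum s_a\ \ge\ \sum\kappa_{a+1}+\kappa_{j'}-\kappa_j\ \ge\ j'-j-d.\qquad\square$$

We can propose $d$ values for a digit, but we do not control which one is admissible. To avoid losing accuracy at each level, we keep a list of powers of 2 that still have to be accounted for.

**The digits of level at least $j_1$.** For $a=h,h-1,\dots,j_1$ we construct an admissible placement of the digits of level at least $a$, together with a decomposition
$$r=(\text{weight placed})+\varrho+\sum_{\pi\in\Pi}2^\pi .$$
We require that $2^{a+d}\le\varrho<2^{a+d+1}$, and that $\Pi$ is a list of integers $\geq a+d$ in which $a+d$ occurs at most once and no integer occurs more than twice.

For $a=h$, take $\varrho\equiv r\pmod{2^{h+d}}$, and let $\Pi$ list the exponents in the binary expansion of $r-\varrho$. It has at most $c'+d$ entries.

To pass from $a+1$ to $a$, place the digits of level $a$ one at a time.

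- If $\Pi$ has at least $2d$ entries, it contains $d$ distinct ones. Place the digit admissibly at one of these, and delete that entry from $\Pi$.
- Otherwise place the digit admissibly in $[a,a+d)$, and subtract its weight from $\varrho$.

The digits of level $a$ receive distinct values, so less than $2^{a+d}$ is subtracted from $\varrho$ in all. We now have $2^{a+d}<\varrho<2^{a+d+2}$. If $\varrho\ge2^{a+d+1}$, subtract whichever of $2^{a+d}$ and $2^{a+d+1}$ brings $\varrho$ into $[2^{a+d},2^{a+d+1})$, and append that exponent to $\Pi$. The required conditions then hold for $a$.

When $a=j_1$, the list $\Pi$ has at most $M$ entries. To see this, let $a_1$ be the lowest level at which the second rule was used, or $a_1=h$ if it was never used. At stage $a_1$ the list has at most $\max(2d,c'+d)$ entries. After that, at most $a_1-j_1$ entries are appended. Every digit deletes an entry, so by 6.1 at least $a_1-j_1-d$ are deleted. The final length is at most $c'+3d=M$.

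**Emptying the list.** By 6.1, at least $2^dM$ digits of level less than $j_1$ remain unplaced. Let $\pi$ be an entry of $\Pi$, so that $\pi-d\ge j_1$. Place $2^d$ of the remaining digits admissibly in $[\pi-d,\pi)$. Their total weight is at least $2^\pi$.

Order these weights decreasingly. Each partial sum is a multiple of the next weight, and so is $2^\pi$. Hence some partial sum equals $2^\pi$. Keep the corresponding digits and withdraw the others. The placement is still admissible, and the entry $\pi$ can be deleted. There are enough digits to do this for every entry.

**The remaining digits.** The weight placed is now $r-\varrho$. Place each remaining digit, of level $a<j_1$, admissibly in $[a,a+d)$. This adds a weight less than
$$\sum_{a<j_1}2^{a+d}<2^{j_1+d}\le\varrho .$$
Since $\varrho<2^E$, the resulting placement satisfies $r-2^E<|\beta|\le r$. $\square$
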